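\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\title{Point Sets with Few Distinct Areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H os, Purdy, and Straus conjectured that $n$ points spanning $\bR^d$ determine at least $\lfloor (n-1)/d\rfloor$ distinct simplex volumes when $n$ is large.
Pinchasi proved this for $d=2$.
For large $n$, we find all planar sets that attain his bound, and we show that a noncollinear set with at most $(1/2+c)n$ areas lies on two parallel lines, where $c>0$ is absolute.
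We also show, in every dimension, that a spanning set with $n^{o(1)}$ points on each line determines at least $(1-o(1))n$ volumes.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns an extremal problem from combinatorial geometry.
For a set $P$ of $n$ points that affinely spans $\bR^d$, let $a(P)$ be the number of distinct volumes of full-dimensional simplices with vertices in $P$.
Equally spaced points on $d$ parallel lines show that $a(P)$ can be as small as $\lfloor (n-1)/d\rfloor$.
Erd\H os, Purdy, and Straus~\cite{EPS} conjectured that this is the minimum when $n$ is large.

In the plane, linear lower bounds were found by Burton and Purdy~\cite{BP} and by Dumitrescu and T\'oth~\cite{DT1}, and the conjecture was proved by Pinchasi~\cite{Pin}.
This leaves the question of which sets attain the minimum.
Erd\H os, Purdy, and Straus answered the corresponding question for a related quantity.
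They showed that, for $n>37$, the ratio of the largest area to the smallest is at least $\lfloor (n-1)/2\rfloor$, and that for even $n$ the two-line example is the only extremal set, up to affine equivalence.
We determine the extremal sets for distinct areas, for both parities of $n$.

\begin{theorem}\label{main}
Let $n$ be sufficiently large, and let $k=\lfloor (n-1)/2\rfloor$.
A noncollinear set $P$ of $n$ points in the plane satisfies $a(P)=k$ if and only if it is affinely equivalent to a subset of $\{0,1\}\times\{0,1,\dots,k\}$.
\end{theorem}

We know of no earlier classification of these sets.
Theorem~\ref{main} follows from a stronger result, which says that a set that is not contained in two parallel lines misses the minimum by a constant factor.

\begin{theorem}\label{gap}
There is a constant $c>0$ so that, for each sufficiently large $n$, every noncollinear set $P$ of $n$ points in the plane with $a(P)\le (1/2+c)n$ lies on two parallel lines.
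\end{theorem}

The first step of the proof applies to a much wider range of values of $a(P)$.

\begin{theorem}\label{structure}
For each $\eps>0$ there is a constant $C$ with the following property.
If $P$ is a noncollinear set of $n$ points in the plane with $a(P)\le(1-\eps)n$, then $P$ lies on at most $C$ parallel lines, or $|P-P|\le Cn$.
\end{theorem}

The second outcome is needed, since the $n$ lattice points in a large disc determine at most $(3\sqrt3/(2\pi)+o(1))n<0.83n$ areas.
To deduce Theorem~\ref{gap}, we project $P$ along a difference of two of its points and count the points that are lost.
In each outcome we find a projection that identifies many pairs and almost no triples.
An inverse theorem for sumsets then shows that the areas nearly form an arithmetic progression, and this is possible only on two lines.

Less is known for $d\ge 3$.
Erd\H os and Purdy~\cite{EP} found $\Omega(n^{3/4})$ volumes for sets in $\bR^3$ with no three points collinear, and Dumitrescu and T\'oth~\cite{DT2} proved that $a(P)=\Omega(n)$ in each fixed dimension.
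We obtain a constant that does not depend on the dimension, provided that there are no long lines.

\begin{theorem}\label{higher}
For all $d\ge2$ and $\eps>0$ there is a constant $c>0$ so that, for each sufficiently large $n$, every set $P$ of $n$ points that spans $\bR^d$ and satisfies $a(P)\le(1-\eps)n$ has at least $n^c$ points on a line.
\end{theorem}

Thus the conjecture of Erd\H os, Purdy, and Straus holds in every dimension for sets with $n^{o(1)}$ points on each line.
We do not prove the conjecture for all sets when $d\ge3$.
Our proofs use compactness, so they give no explicit constants.
The set $\{0,1,2\}\times\{0,\dots,m\}$ has fewer than $2n/3$ areas, which suggests the following question.

\begin{problem}
Does Theorem~\ref{gap} hold for every $c<1/6$?
\end{problem}

Section~\ref{prelim} contains preliminaries, and Section~\ref{extremal} treats sets on two lines.
Section~\ref{fewer} establishes the dichotomy of Theorem~\ref{structure}.
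Section~\ref{near} gives a criterion for the areas to be close to a progression, which is applied to the two outcomes in Sections~\ref{lines} and~\ref{doubling}.
Section~\ref{dimensions} deals with higher dimensions, and the theorems above are deduced in Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

For points $p_0,\dots,p_d\in\bR^d$, write $[p_0,\dots,p_d]=\det(p_1-p_0,\dots,p_d-p_0)$.
Let $V=V(P)$ be the set of these determinants for points of $P$.
Then $V=-V$ and $|V|=2a(P)+1$.
If a hyperplane is spanned by points of $P$, then the points of $P$ strictly on one side of it lie on at most $a(P)$ hyperplanes parallel to it.

For a vector $v$, let $P_v=\{p\in P\colon p+v\in P\}$ and $r(v)=|P_v|$.
In the plane, let $f_v(x)=\det(v,x)$.
Since $[p,p+v,x]=f_v(x)-f_v(p)$, we have
\begin{equation}\label{basic}
f_v(P)-f_v(P_v)\subseteq V.
\end{equation}

We will argue with sequences of counterexamples whose sizes $n$ tend to infinity.
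Fix a non-principal ultrafilter $\cU$ on the set of indices.
We suppress the index, take all limits along $\cU$, and say that a statement holds if it holds for a set of indices in $\cU$.
A \emph{constant} does not depend on the index.
With these conventions, every non-negative quantity is either $\Omega(n)$ or $o(n)$, and either is $O(1)$ or tends to infinity.
When we count objects that satisfy an estimate, the implied constant is the same for all of them.
We write $X\approx Y$ if the symmetric difference of $X$ and $Y$ has size $o(n)$.

The Szemer\'edi--Trotter theorem~\cite{ST} says that, for $t\ge2$, there are $O(m^2/t^3+m/t)$ lines containing at least $t$ of $m$ given points.
This statement and its dual hold in every real affine or projective space, by generic projection.
We use three consequences.

\begin{lemma}\label{ST}
Let $\gamma>0$ be a constant.
\begin{enumerate}[$(i)$]
\item If $A,B\subseteq\bR$ have size $O(n)$, then $O(n)$ affine maps send at least $\gamma n$ elements of $A$ into $B$.
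\item Given $O(n^2)$ lines, $O(n)$ points lie on at least $\gamma n$ of them.
\item Given $m$ points with at most $t$ on each line, $O(m^2/M+mt)$ pairs of them span a line that contains more than $M$ of them.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(i)$, apply the theorem to $A\times B$.
Part $(ii)$ follows from the dual statement.
For $(iii)$, sum $O(m^2/u+mu)$ over the powers of two $u$ between $M/2$ and $t$.
\end{proof}

We refer to~\cite{TV} for standard additive combinatorics.
Ruzsa's triangle inequality is $|X-Y||Z|\le|X-Z||Z-Y|$.
In particular,
\begin{equation}\label{overlap}
|X-Y|\,|X\cap Y|\le |X-X|\,|Y-Y|.
\end{equation}
The Pl\"unnecke--Ruzsa inequality says that if $|X+Z|\le K|X|$, then each signed sum of $j$ copies of $Z$ has size at most $K^j|X|$.
Two sets $X$ and $Y$ of size $\Omega(n)$ are \emph{commensurable} if $|X-Y|=O(n)$.
By these inequalities, commensurability is transitive, and a signed sum of $O(1)$ sets that are commensurable with $X$ has size $O(n)$.

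We also need many hyperplanes that have most of the points on one side.
These come from a standard rotation argument.

\begin{lemma}\label{rotate}
Let $Q\subseteq\bR^s$ have at most $t$ points on each hyperplane, and let $j$ be a positive integer with $j+t\le|Q|$.
Then at least $j^s$ tuples in $Q^s$ span a hyperplane that has at least $|Q|-s(j+t)$ points of $Q$ strictly on one side.
\end{lemma}
\begin{proof}
We choose $q_0,q_1,\dots$ in turn, together with an oriented hyperplane through $q_0,\dots,q_i$ whose closed negative side contains at most $(i+1)(j+t)$ points of $Q$.
To start, translate a generic hyperplane towards $Q$, and let $q_0$ be any of the first $j$ points that it meets.
If $i\le s-2$, rotate the current hyperplane about an $(s-2)$-flat that lies in it and contains $q_0,\dots,q_i$.
Let $q_{i+1}$ be any of the first $j$ points off this flat that it meets, breaking ties arbitrarily.
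The closed negative side gains only points that were met earlier and points on the new hyperplane, so it gains at most $j+t$ points.
\end{proof}

\section{The Extremal Sets}\label{extremal}

In this section, we prove Theorem~\ref{main} for sets on two parallel lines.

\begin{lemma}\label{two}
Let $P$ be a noncollinear set of $n$ points on two parallel lines, and let $k=\lfloor(n-1)/2\rfloor$.
Then $a(P)=k$ if and only if $P$ is affinely equivalent to a subset of $\{0,1\}\times\{0,\dots,k\}$.
\end{lemma}
\begin{proof}
We may assume that $P=(\{0\}\times A)\cup(\{1\}\times B)$ with $|A|\ge|B|$.
Then $|A|\ge k+1$ and $V=(A-A)\cup(B-B)$.
The set $A$ has at least $k$ positive differences, with equality only if it is an arithmetic progression with $k+1$ terms.
Hence, if $a(P)=k$, we may assume that $A=\{0,\dots,k\}$ and $B-B\subseteq\{-k,\dots,k\}$.
A shear then moves $B$ into $\{0,\dots,k\}$.
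Conversely, if $A,B\subseteq\{0,\dots,k\}$, then $A=\{0,\dots,k\}$ and $a(P)=k$.
\end{proof}

\section{Fewer Areas than Points}\label{fewer}

We now find the structure of a planar set with at most $(1-\eps)n$ areas.
We use a theorem of Elekes~\cite{Elekes}, and a theorem of Evertse, Schlickewei, and Schmidt~\cite{ESS}.

\begin{theorem}\label{Elekes}
For each $\gamma>0$ there is $\gamma'>0$ so that, if $S\subseteq\bR$ is finite and at least $\gamma|S|$ lines each contain at least $\gamma|S|$ points of $S\times S$, then at least $\gamma'|S|$ of these lines are parallel or concurrent.
\end{theorem}

\begin{theorem}\label{units}
Let $\alpha_1,\dots,\alpha_m$ be nonzero real numbers, and let $H$ be a subgroup of $\bR^\times$ of finite rank.
The number of solutions of $\alpha_1x_1+\dots+\alpha_mx_m=1$ in $H^m$ with no vanishing subsum is bounded in terms of $m$ and the rank of $H$.
\end{theorem}

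\begin{proposition}\label{dichotomy}
Let $\eps>0$ be a constant, and let $P$ be a noncollinear set of $n$ points in the plane with $a(P)\le(1-\eps)n$.
If some line contains $\Omega(n)$ points of $P$, then $P$ lies on $O(1)$ parallel lines.
Otherwise, $|P-P|=O(n)$.
\end{proposition}
\begin{proof}
First suppose that $A\times\{0\}\subseteq P$ with $|A|=\Omega(n)$.
For each $t\in A$ and each nonzero second coordinate $h$ of a point of $P$, the map $z\mapsto h(z-t)$ sends $A$ into $V$.
These maps are distinct, so there are $O(1)$ values of $h$ by Lemma~\ref{ST}$(i)$.
We may now assume that each line contains $o(n)$ points of $P$.

\begin{claim}\label{directions}
There are $\Omega(n)$ directions in each of which $P$ spans $\Omega(n)$ lines.
\end{claim}
\begin{proof}
By Lemma~\ref{rotate} with $j=\lfloor\eps n/8\rfloor$, there are $\Omega(n^2)$ pairs that span a line with at least $(1-\eps/2)n$ points strictly on one side.
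Those points lie on at most $(1-\eps)n$ parallels to the line, so at least $\eps n/2$ pairs have its direction.
At most $n/\eps$ directions have this property.
By Lemma~\ref{ST}$(iii)$, our $\Omega(n^2)$ pairs span $\Omega(n^2)$ distinct lines.
Each direction accounts for at most $n$ of them, and the claim follows.
\end{proof}

Let $e$ be a vector in one of these directions, and let $A=f_e(P)$.
On each spanned line $f_e=t$, choose two points of $P$, and write their difference as $w_te$.
By \eqref{basic}, the map $z\mapsto w_t(z-t)$ sends $A$ into $V$.
These maps are distinct, and $|A|=\Omega(n)$.
By Theorem~\ref{Elekes} with $S=A\cup V$, there are $\Omega(n)$ of them whose graphs are parallel or concurrent.

\begin{claim}\label{concurrent}
The concurrent outcome holds for at most two of the directions.
\end{claim}
\begin{proof}
Suppose that the graphs for $t\in T$ pass through $(t_0,y_0)$, where $|T|=\Omega(n)$.
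Then $y_0\ne0$ and $t_0\notin T$, and
$$w_t(z-t)=y_0\Big(1-\frac{z-t_0}{t-t_0}\Big).$$
So the ratios $(z-t_0)/(t-t_0)$ with $z\in A$ and $t\in T$ take at most $|V|$ values.
Therefore $\{\log|z-t_0|\colon z\in A\setminus\{t_0\}\}$ is commensurable with $\{\log|t-t_0|\colon t\in T\}$, and its sumset has size $O(n)$.
By Freiman's dimension lemma, it spans a space of dimension $O(1)$ over $\bQ$.
Thus the nonzero values on $P$ of the affine function $f_e-t_0$ generate a multiplicative group of rank $O(1)$.

Three such directions give affine functions $g_1,g_2,g_3$ with pairwise independent linear parts.
Hence $\alpha_1g_1+\alpha_2g_2+\alpha_3g_3=\alpha_0$ identically, where $\alpha_1\alpha_2\alpha_3\ne0$.
If $\alpha_0\ne0$, then Theorem~\ref{units} shows that all but $O(1)$ points of $P$ lie on the six lines on which a proper subsum vanishes.
If $\alpha_0=0$, then we divide by $\alpha_3g_3$, and the same theorem shows that $g_1/g_3$ takes $O(1)$ values at the points of $P$ where $g_1g_2g_3\ne0$.
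In both cases $P$ lies on $O(1)$ lines, a contradiction.
\end{proof}

In the parallel outcome, $\Omega(n)$ of the numbers $w_t$ are equal.
So there is a set $W$ of $\Theta(n)$ pairwise non-parallel vectors $v$ with $r(v)=\Omega(n)$.
By averaging, there is a set $P'$ of $\Omega(n)$ points, each of which lies in $P_v$ for $\Omega(n)$ vectors $v\in W$.
By \eqref{basic}, each point of $P-P'$ is on $\Omega(n)$ of the $O(n^2)$ lines $f_v=t$ with $v\in W$ and $t\in V$.
Lemma~\ref{ST}$(ii)$ gives $|P-P'|=O(n)$, and so $|P-P|\le|P-P'|^2/|P'|=O(n)$.
\end{proof}

\section{Near-Extremal Sets}\label{near}

In this section and the next two, $P$ is a noncollinear set of $n$ points in the plane with $a(P)\le n/2+o(n)$.
We use the following form of Pinchasi's theorem~\cite{Pin}, which implies that $|V|=n+o(n)$.

\begin{theorem}\label{Pinchasi}
Every noncollinear set of $n$ points in the plane determines $\lfloor(n-1)/2\rfloor$ triangles that share an edge and have distinct nonzero areas.
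\end{theorem}

The next result was proved for integers by Lev and Smeliansky~\cite{LS} and Stanchescu~\cite{Stan}.
It holds for real numbers because, by an inequality of Ruzsa~\cite{Ruzsa}, we have $|X+Y|\ge|X|+2|Y|-3$ unless $X$ and $Y$ lie in cosets of one cyclic group.

\begin{theorem}\label{3k-4}
Let $X,Y\subseteq\bR$ be finite and non-empty, with $|X|\ge|Y|$ and $|X+Y|\le|X|+2|Y|-4$.
Then $X$ and $Y$ lie in arithmetic progressions with a common difference and with at most $|X+Y|-|Y|+1$ and $|X+Y|-|X|+1$ terms, respectively.
\end{theorem}

Let $I=\bZ\cap[-n/2,n/2]$.

\begin{lemma}\label{progression}
Suppose that $T\subseteq X\subseteq\bR$ and $X-T\subseteq V$.
If $|T|=\Omega(n)$ and $|X|+|T|\ge n-o(n)$, then $V\approx hI$ for some $h>0$.
\end{lemma}
\begin{proof}
We have $|X|+|T|-1\le|X-T|\le|V|$, so all three numbers are $n+o(n)$.
Apply Theorem~\ref{3k-4} to $X$ and $-T$.
It shows that $X-T$ lies in a progression $J$ with $n+o(n)$ terms, so $V\approx J$.
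Let $h$ be the difference of $J$.
Since $0\in J$ and $V=-V$, we have $J\approx hI$.
\end{proof}

\section{The Parallel-Lines Case}\label{lines}

For the first outcome of Proposition~\ref{dichotomy}, we find the required projection by choosing an extreme slope.

\begin{proposition}\label{few lines}
If $P$ lies on $O(1)$ parallel lines, then $P$ lies on two parallel lines.
\end{proposition}
\begin{proof}
We may assume that the lines are vertical.
Call a line \emph{heavy} if it contains $\Omega(n)$ points of $P$.
Let the heavy vertical lines meet $P$ in the sets $\{x_i\}\times A_i$, where $x_1<\dots<x_m$.
Then $\sum_i|A_i|=n-o(n)$.
Whenever the line $x=\xi$ meets $P$, we have
\begin{equation}\label{fiber}
(\xi-x_i)(A_i-A_i)\subseteq V.
\end{equation}
As $P$ is noncollinear, it follows that $|A_i|\le n/2+o(n)$ for each $i$, so $m\ge2$.

Suppose that $m=2$, and normalize so that $x_1=0$ and $x_2=1$.
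Both $A_1$ and $A_2$ have size $n/2+o(n)$, so $A_1-A_1\approx V\approx A_2-A_2$.
By Lemma~\ref{progression} with $X=T=A_1$, we may assume that $V\approx I$.
If a third line $x=\xi$ meets $P$, then some $\lambda\in\{\xi,\xi-1\}$ is not in $\{0,1,-1\}$.
By \eqref{fiber}, we have $\lambda j\in I$ for all but $o(n)$ elements $j\in I$.
This fails if $\lambda$ is an integer, since then $|\lambda|\ge2$.
It also fails otherwise, since $\lambda j$ and $\lambda(j+1)$ are never both integers.
Thus the proposition holds when $m=2$.

Now assume that $m\ge3$.
Apply a shear so that the largest slope of a segment joining points of $P$ on distinct heavy lines is zero.
Then $\min A_i\ge\max A_j$ whenever $i<j$, with equality for some pair.
No $A_i$ is a singleton, so this pair has the form $(\ell,\ell+1)$.
Normalize so that $\min A_\ell=\max A_{\ell+1}=0$ and $x_{\ell+1}-x_\ell=1$.
By \eqref{basic}, the set $A=\bigcup_iA_i$ is contained in $V$, and so $A\approx V$.
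Since $V=-V$, we get
\begin{equation}\label{halves}
\sum_{i\le\ell}|A_i|=n/2+o(n)\qquad\text{and}\qquad\sum_{i>\ell}|A_i|=n/2+o(n).
\end{equation}

Let $-\tau$ be the largest slope of a segment joining points of $P$ on a pair of heavy lines other than the pair $(\ell,\ell+1)$.
Let $v=(1,-\tau)$, so that $f_v(x,y)=y+\tau x$, and let $B_i=A_i+\tau x_i$.
Then $\min B_i\ge\max B_j$ whenever $i<j$ and $(i,j)\ne(\ell,\ell+1)$.
Hence the sets $X=\bigcup_iB_i$ and $T=B_\ell\cap B_{\ell+1}$ satisfy $|X|+|T|\ge n-o(n)$.
Also $T\subseteq f_v(P_v)$, so $X-T\subseteq V$.

\begin{claim}\label{ties}
$|T|=\Omega(n)$.
\end{claim}
\begin{proof}
There is a pair $(i,j)\ne(\ell,\ell+1)$ with $i<j$ and $\min B_i=\max B_j$.
If $t$ is this common value, then the line $f_v=t$ is spanned by $P$.
Either $j>\ell+1$ or $i<\ell$.
In the first case, $B_1\cup\dots\cup B_{\ell+1}$ lies in $[t,\infty)$, so it has at most $a(P)+1$ elements.
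By \eqref{halves}, it has $n/2+|A_{\ell+1}|-|T|+o(n)$ elements, so $|T|\ge|A_{\ell+1}|-o(n)$.
In the second case, $B_\ell\cup\dots\cup B_m$ lies in $(-\infty,t]$, and the same count gives $|T|\ge|A_\ell|-o(n)$.
\end{proof}

By Lemma~\ref{progression}, we may rescale the second coordinate so that $A\approx V\approx I$.
Choose $b\in\{1,\dots,m-1\}$ with $b\ne\ell$.
Both $A_b$ and $A_{b+1}$ meet $I$, and no element of $A$ is strictly between $\max A_{b+1}$ and $\min A_b$.
Therefore $\min A_b-\max A_{b+1}=o(n)$.
Let $\eta=x_{b+1}-x_b$.
Applying \eqref{fiber} to differences of elements of $A_b\cap I$ gives $\Omega(n)$ elements of $V$ in $[-\eta n,\eta n]$, so $\eta=\Omega(1)$.
It follows that
$$0\le\tau\le(\min A_b-\max A_{b+1})/\eta=o(n).$$
Each element of $T$ comes from some $y\in A_\ell$ with $y-\tau\in A_{\ell+1}$, and then $0\le y\le\tau$.
So $|T|\le|A\cap[0,\tau]|=o(n)$, which contradicts \ref{ties}.
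\end{proof}

\section{The Small-Doubling Case}\label{doubling}

In this section, we assume that $P$ does not lie on $O(1)$ parallel lines, and we reach a contradiction.
By Proposition~\ref{dichotomy}, each line contains $o(n)$ points of $P$, and the set $D=P-P$ has size $O(n)$.
We first show that a typical vector has few multiples in $D$.

\begin{lemma}\label{multiples}
Let $E\subseteq\bR^2$ satisfy $|P+E|=O(n)$.
For each constant $\gamma>0$, there is a constant $M$ so that at most $\gamma n$ vectors $v\in E$ satisfy $|\bR v\cap E|>M$.
\end{lemma}
\begin{proof}
We may assume that $0\in E$.
Let $Y=P+E$.
The Pl\"unnecke--Ruzsa inequality, with $X=P$ and $Z=P\cup E$, gives $|Y+P|=O(n)$.
If a line contained $\Omega(n)$ points of $Y$, then $P$ would therefore meet only $O(1)$ parallels to it.
So each line contains $o(n)$ points of $Y$.
If $|\bR v\cap E|>M$, then each of the $n$ pairs $(p,p+v)$ with $p\in P$ spans a line with more than $M$ points of $Y$.
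Now apply Lemma~\ref{ST}$(iii)$.
\end{proof}

A nonzero vector $v\in D$ is \emph{$M$-tame} if $|\bR v\cap D|\le M$, and it is \emph{tame} if this holds for some constant $M$.
If $v$ is $M$-tame, then $f_v$ is at most $M$-to-one on $P$.

Let $pq$ be the common edge from Theorem~\ref{Pinchasi}, and let $V_0=\{\pm[p,q,x]\colon x\in P\}$.
Then $V_0\approx V$.
Also $|V_0-V_0|=O(n)$, because $P-P$ and $P+P$ have size $O(n)$.
For a constant $C$, let $\Lambda_C$ be the set of all $\lambda>0$ with $|V_0-\lambda V_0|\le Cn$, and let $\Lambda$ be the union of the sets $\Lambda_C$.
We regard $\Lambda$ as a subset of the ultrapower of $\bR$.

\begin{lemma}\label{dilations}
The following hold.
\begin{enumerate}[$(i)$]
\item Each $\Lambda_C$ has size $O(1)$, and $\Lambda$ is a countable multiplicative group.
\item If $v$ is tame, $\lambda>0$, and $\lambda v\in D$, then $\lambda\in\Lambda$.
\item If $j$ is a constant and $\lambda_1,\dots,\lambda_j\in\Lambda$, then $|\lambda_1D+\dots+\lambda_jD|=O(n)$.
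\end{enumerate}
\end{lemma}
\begin{proof}
If $\lambda\in\Lambda_C$, then $\Omega(n)$ numbers $b$ each have $\Omega(n)$ representations as $z'-\lambda z$ with $z,z'\in V_0$.
Each of the maps $z\mapsto\lambda z+b$ sends $\Omega(n)$ elements of $V_0$ into $V_0$, so $|\Lambda_C|=O(1)$ by Lemma~\ref{ST}$(i)$.
Since commensurability is transitive, $\Lambda$ is a group.
This proves $(i)$.

If $v$ is $M$-tame, then $|f_v(P)|\ge n/M$ and $|f_v(P)-f_v(P)|\le|D|$, and $V$ contains a translate of $f_v(P)$.
By \eqref{overlap}, the sets $f_v(P)$ and $V_0$ are commensurable, uniformly for all $M$-tame $v$.
In $(ii)$, the vector $\lambda v$ is also tame, and $f_{\lambda v}(P)=\lambda f_v(P)$.
Hence $\lambda V_0$ is commensurable with $V_0$.

Let $E$ be the sum in $(iii)$.
By Lemma~\ref{multiples}, for some constant $M$ there are $\Theta(n)$ pairwise non-parallel $M$-tame vectors $v$.
For each of them, $f_v(E)$ is a signed sum of the sets $\lambda_if_v(P)$, so $|f_v(E)|=O(n)$.
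Thus each point of $E$ lies on $\Omega(n)$ members of a family of $O(n^2)$ lines, and $(iii)$ follows from Lemma~\ref{ST}$(ii)$.
\end{proof}

We want to lengthen a vector continuously until few pairs are parallel to it.
To do so, we pass to a locally compact group.
Such models are due to Hrushovski~\cite{Hru}, and the continuity of convolutions in them appears in work of Szegedy~\cite{Sze} and Tao~\cite{Tao}.
We give the construction because we need $\Lambda$ to act on the model.

Let $\Gamma$ be the subgroup of the ultrapower of $\bR^2$ generated by the sets $\lambda D$ with $\lambda\in\Lambda$.
It is the union of a chain $E_1\subseteq E_2\subseteq\cdots$ of sums as in Lemma~\ref{dilations}$(iii)$, where $E_1=D$.
A set is \emph{internal} if it is an ultraproduct of sets.
Let $\mu$ be the Loeb measure on $\Gamma$, which gives an internal subset $E$ of some $E_j$ the measure $\lim|E|/n$.
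It is invariant under translations and under $\Lambda$.
Let $\rho_0(v)=\lim r(v)/n$.
This function is supported on $D$, takes values in $[0,1]$, and has integral $1$.

\begin{lemma}\label{model}
There are a second-countable, locally compact abelian group $G$ and a measurable homomorphism $\pi\colon\Gamma\to G$ so that
\begin{enumerate}[$(i)$]
\item $\pi$ carries $\mu$ to a Haar measure, and the preimage of each compact set lies in some $E_j$;
\item $\Lambda$ acts on $G$ by continuous automorphisms, with $\lambda\pi(v)=\pi(\lambda v)$;
\item $G$ has no compact open subgroup; and
\item $\rho_0=\rho\circ\pi$ almost everywhere, for a continuous, compactly supported function $\rho\ge0$ with $\rho(0)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $u\in\Gamma$, let $\|u\|$ be the $L^2(\mu)$-norm of $\rho_0(\cdot+u)-\rho_0$.
This is symmetric and subadditive, and if $\|u\|<\|\rho_0\|_2$, then $u\in D-D$.
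Let $G$ be the Hausdorff completion of $\Gamma$ with respect to the countably many seminorms $u\mapsto\|\lambda u\|$ with $\lambda\in\Lambda$, and let $\pi$ be the natural map.
Multiplication by an element of $\Lambda$ permutes these seminorms, so $(ii)$ holds.

Since $|P-P|=O(n)$, the $L^2$ almost-periodicity theorem of Croot and Sisask~\cite{CS} gives, for each constant $\eta>0$, a set $S_\eta$ of size $\Omega(n)$ so that
$$\sum_v|r(v+u)-r(v)|^2\le\eta^2n^3\qquad\text{for all }u\in S_\eta-S_\eta.$$
We may assume that $0\in S_\eta$, and then $S_\eta\subseteq D-D$ when $\eta$ is small.
As $|E_j+S_\eta|=O(n)$, Ruzsa's covering lemma covers $E_j$ by $O(1)$ translates of $S_\eta-S_\eta$.
Each $\lambda E_j$ lies in some $E_{j'}$, so $E_j$ is totally bounded for every one of our seminorms.
Also $D-D$ is a neighborhood of zero in $\Gamma$.
Hence $G$ is second countable and locally compact, and the preimage of a compact set is covered by finitely many translates of $D-D$.
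The seminorms are measurable, so $\pi$ is measurable.
The image of $\mu$ is nonzero, finite on compact sets, and invariant under a dense subgroup.
This proves $(i)$.

Suppose that $H$ is a compact open subgroup of $G$.
Then $\pi^{-1}(H)$ contains a neighborhood of zero defined by finitely many inequalities $\|\lambda u\|\le\eta$, where $\eta$ is small and $\lambda=1$ is included.
Imposing these inequalities before taking limits defines an internal neighborhood of zero inside $\pi^{-1}(H)$.
By total boundedness, $\pi^{-1}(H)$ is a finite union of translates of this neighborhood.
So it is an ultraproduct of finite subgroups of $\bR^2$, and is therefore trivial.
But it has positive measure.
This proves $(iii)$.

Let $\rho_\eta(v)$ be the average of $\rho_0(v+u)$ over $u\in S_\eta$.
Then $\|\rho_\eta-\rho_0\|_2\le\eta$.
By the Cauchy--Schwarz inequality, $|\rho_\eta(v+w)-\rho_\eta(v)|\le\|w\|\,\mu(S_\eta)^{-1/2}$, so $\rho_\eta$ factors through a continuous function on $G$.
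Letting $\eta\to0$, we find a measurable $\rho\colon G\to[0,1]$ with $\rho_0=\rho\circ\pi$ almost everywhere.
Let $\phi$ be continuous and compactly supported on $G$.
Then $\phi\circ\pi$ agrees almost everywhere with the limit of a bounded internal function $\psi$ supported on some $E_j$, and
$$\iint\rho(g-g')\phi(g)\overline{\phi(g')}\,dg\,dg'=\lim n^{-3}\sum_{v,v'}r(v-v')\psi(v)\overline{\psi(v')}\ge0,$$
because $r=1_P*1_{-P}$.
A bounded function of positive type agrees almost everywhere with a continuous function, whose absolute value is largest at zero \cite[Section~3.3]{Folland}.
We replace $\rho$ by this function.
It vanishes outside the closure of $\pi(D)$, so $(iv)$ holds.
\end{proof}

We can now find a projection that loses a small but positive proportion of the points.

\begin{lemma}\label{flow}
For each constant $\delta>0$, there is a tame vector $v$ with $r(v)=\Omega(n)$ and $|f_v(P)|\ge(1-\delta)n$.
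\end{lemma}
\begin{proof}
By the structure theorem for locally compact abelian groups \cite[Theorem~24.30]{HR}, we may write $G=\bR^m\times G_0$, where $G_0$ has a compact open subgroup $H$.
Lemma~\ref{model}$(iii)$ gives $m\ge1$.
Choose a compact set $K=B\times K_0$ that contains the support of $\rho$, where $B$ is a ball centered at zero and $K_0+H=K_0$.
For $g\in G$, let
$$\Lambda(g)=\{\lambda\in\Lambda\colon\lambda g\in K\}\qquad\text{and}\qquad F(g)=\sum_{\lambda\in\Lambda}\rho(\lambda g).$$
The set $\pi^{-1}(K)$ lies in $E_j$ for all large $j$.
Applying Lemma~\ref{multiples} to these sets $E_j$ shows that $\Lambda(g)$ is finite for almost every $g$.

\begin{claim}\label{intermediate}
The set on which $0<F<\delta$ has positive measure.
\end{claim}
\begin{proof}
Consider the points $g=(x,z)$ for which $x\ne0$, $z\in H$, $\rho(g)>0$, and $\Lambda(g)$ is finite.
They form a set of positive measure, since $\rho(0)>0$.
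For such a point and a real number $t\ge1$, let $g_t=(tx,z)$.

Let $\lambda\in\Lambda$.
The point $\lambda(0,z)$ lies in a compact subgroup, so its first coordinate is zero.
Since $\bR^m$ is connected, $\lambda$ maps $\bR^m\times\{0\}$ into $\bR^m\times H$.
The first coordinate of this map is a linear map $L_\lambda$.
The kernel of $L_\lambda$ is mapped by the homeomorphism $\lambda$ into the compact set $\{0\}\times H$, so it is trivial.
Thus the first coordinate of $\lambda g_t$ is $tL_\lambda x\ne0$, and its second coordinate stays in one coset of $H$.

It follows that $\Lambda(g_t)\subseteq\Lambda(g)$ for all $t\ge1$, and that $\Lambda(g_t)$ is empty for large $t$.
So $t\mapsto F(g_t)$ is continuous, positive at $t=1$, and eventually zero.
Hence $0<F(g_t)<\delta$ for some rational $t$.
One value of $t$ serves for a set of points $g$ of positive measure, and $g\mapsto g_t$ is an automorphism of $G$.
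\end{proof}

The function $F$ is invariant under the countable group $\Lambda$.
By \ref{intermediate}, the set on which $\rho>0$ and $F<\delta$ therefore has positive measure.
Almost every $v\in\Gamma$ satisfies $\rho_0(\lambda v)=\rho(\lambda\pi(v))$ for all $\lambda\in\Lambda$, and almost every $v\in D$ is tame.
So there is a tame vector $v$ with $\rho_0(v)>0$ and $\sum_{\lambda\in\Lambda}\rho_0(\lambda v)<\delta$.
The number of unordered pairs in $P$ that are parallel to $v$ is $\sum_{\lambda>0}r(\lambda v)$.
This sum has $O(1)$ nonzero terms, and all of them have $\lambda\in\Lambda$ by Lemma~\ref{dilations}$(ii)$.
So it is less than $\delta n$, and $|f_v(P)|\ge(1-\delta)n$.
\end{proof}

\begin{lemma}\label{doubling progression}
$V\approx hI$ for some $h>0$.
\end{lemma}
\begin{proof}
Choose a constant $C\ge3|V_0-V_0|^2/n^2$.
By \eqref{overlap}, if an affine map with slope $\lambda>0$ sends at least $n/3$ elements of $V_0$ into $V_0$, then $\lambda\in\Lambda_C$.
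Let $J=|\Lambda_C|$, and take $v$ from Lemma~\ref{flow} with $\delta=1/(2J)$.
Let $X=f_v(P)$ and $T=f_v(P_v)$.

Suppose that $\lambda v\in D$ for some positive $\lambda\ne1$.
By \eqref{basic}, the set $V$ contains both a translate of $X$ and a translate of $\lambda X$.
So some affine map $\alpha$ with slope $\lambda$ sends all but at most $\delta n+o(n)$ elements of $V_0$ into $V_0$.
For $0\le i\le J$, the iterate $\alpha^i$ sends all but at most $n/2+o(n)$ elements of $V_0$ into $V_0$.
Then $\Lambda_C$ contains the $J+1$ distinct numbers $1,\lambda,\dots,\lambda^J$, a contradiction.

Hence each line parallel to $v$ contains at most two points of $P$, and two such points differ by $\pm v$.
So $|X|+|T|=n$ and $|T|=r(v)=\Omega(n)$, and Lemma~\ref{progression} applies.
\end{proof}

We finish by comparing areas with numbers of lattice points.
As Erd\H os, Purdy, and Straus did for the ratio problem, we use the theorem of Sas~\cite{Sas} that a planar convex body of area $\alpha$ contains a triangle of area at least $3\sqrt3\,\alpha/(4\pi)$.

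\begin{proposition}\label{no doubling}
The assumption that $P$ does not lie on $O(1)$ parallel lines is false.
\end{proposition}
\begin{proof}
By Lemma~\ref{doubling progression}, we may rescale $P$ so that $V\approx I$.
Let $W_M$ be the set of $M$-tame vectors $v$ with $r(v)\ge n/M$.
By Lemma~\ref{multiples} and the bound $|D|=O(n)$, the proportion of pairs $(p,q)\in P^2$ with $q-p\notin W_M$ can be made arbitrarily small by taking the constant $M$ large.
If $q-p\in W_M$, then $[p,q,x]\in I$ for all but at most $M|V\setminus I|=o(n)$ points $x\in P$.
This has two consequences.
First, all but $o(n^3)$ triples in $P^3$ have their determinant in $I$.
Second, $\det(v,v')\in\bZ$ for all $v,v'\in W_M$, because we can choose $p\in P_v$ and $x\in P_{v'}$ so that $[p,p+v,x]$ and $[p,p+v,x+v']$ are both in $I$.

Fix $M$ and $p\in P$ so that the set $P'=P\cap(p+W_M)$ has at least $0.95n$ points.
As $P'$ is not collinear, $W_M$ generates a lattice, whose covolume is a positive integer.
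Take $v\in P'-p$.
The numbers $\det(v,v')$ with $v'\in P'-p$ include $\Omega(n)$ elements of $I$, so we can choose $v'$ with $|\det(v,v')|=\Theta(n)$.
For all but $o(n)$ points $x\in P$, both $\det(v,x-p)$ and $\det(v',x-p)$ are in $I$.
After an area-preserving affine map, these points are therefore within distance $O(\sqrt n)$ of the origin.

The uniform measures on $P/\sqrt n$ converge weakly to a probability measure with compact support $S$.
Every triangle with vertices in $S$ has area at most $1/4$, since otherwise $\Omega(n^3)$ triples would have their determinant outside $I$.
By the theorem of Sas, the convex hull of $S$ has area at most $\pi/(3\sqrt3)<0.61$.
Dilating a small neighborhood of this hull, we obtain a convex body $K$ of area at most $0.61n$ that contains at least $0.9n$ points of $P'$.

Apply an affine map that takes the coset of our lattice containing $P'$ onto $\bZ^2$.
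This does not increase areas.
A planar convex body of area $\alpha$ has lattice width at most $\sqrt{8\alpha/3}$ \cite{FM}, so we may assume that the horizontal width $w$ of $K$ is $O(\sqrt n)$.
Each line contains $o(n)$ points of $P$, so $w\to\infty$.
The length of the vertical chord of $K$ is a concave function of its position.
Its integral is at most $0.61n$, so its maximum is $O(n/w)=o(n)$.
Its sum over the integers is at most its integral plus its maximum.
Hence $|K\cap\bZ^2|\le0.61n+o(n)+w+1<0.9n$, a contradiction.
\end{proof}

\section{Higher Dimensions}\label{dimensions}

In this section, $s\ge2$ is a constant, and $Q\subseteq\bR^s$ satisfies $\Omega(n)\le|Q|\le n$ and has $o(n)$ points on each hyperplane.
As in~\cite{DT2}, we apply planar incidence bounds to projections of $Q$.
For points $q_0,\dots,q_j$, we write $U_j$ for the span of $q_1-q_0,\dots,q_j-q_0$.
A tuple in $Q^s$ is \emph{$M$-good} if it spans a hyperplane that contains at most $M$ points of $Q$.
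The first lemma is a version of Beck's theorem~\cite{Beck}.

\begin{lemma}\label{Beck}
For each constant $\gamma>0$, there is a constant $M$ so that all but at most $\gamma n^s$ tuples in $Q^s$ are $M$-good.
\end{lemma}
\begin{proof}
A random tuple is affinely dependent with probability $o(1)$.
We show by induction on $j\le s$ that, with probability as close to $1$ as we wish, $j$ random points span a flat containing $O(1)$ points of $Q$.
This is trivial for $j=1$, and it follows from Lemma~\ref{ST}$(iii)$ for $j=2$.

Let $j\ge3$, and project from the flat $F$ spanned by the first $j-2$ points.
The points of $Q\setminus F$ fall into classes.
These classes are at most $n$ points of a projective space, with $o(n)$ on each line.
We discard three events of arbitrarily small probability.
By induction, we may assume that $|F\cap Q|\le M_1$, and that the last two points lie in distinct classes of size at most $M_1$.
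Each pair of such classes accounts for at most $M_1^2$ pairs of points.
So, by Lemma~\ref{ST}$(iii)$, we may assume that the line through these two classes contains at most $M_2$ classes.
Finally, at most $n/M_3$ classes have size greater than $M_3$.
The lines with at most $M_2$ classes that pass through any one of them contain at most $M_2n$ pairs of classes in total.
Taking $M_3$ large, we may assume that our line avoids these large classes.
The flat then contains at most $M_1+M_2M_3$ points of $Q$.
\end{proof}

\begin{lemma}\label{rich}
Let $M$ and $\gamma$ be positive constants, let $V'\subseteq\bR$ have size $O(n)$, and let $q_0\in Q$.
There are $O(n)$ vectors $z\in\bR^s$ for which
$$\det(q_1-q_0,\dots,q_{s-1}-q_0,z)\in V'$$
holds for at least $\gamma n^{s-1}$ of the $M$-good tuples $(q_0,\dots,q_{s-1})$.
\end{lemma}
\begin{proof}
We prove the following by downward induction on $j$, for every constant $\gamma>0$ and uniformly in $(q_0,\dots,q_j)$.
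The vectors $z$ that satisfy the condition for at least $\gamma n^{s-1-j}$ of the $M$-good completions of $(q_0,\dots,q_j)$ form $O(n)$ cosets of $U_j$.
For $j=s-1$, there are at most $|V'|$ cosets.

Let $j<s-1$.
For at least $\gamma n/2$ choices of $q_{j+1}$, such a vector $z$ satisfies the hypothesis for $(q_0,\dots,q_{j+1})$ with $\gamma/2$ in place of $\gamma$.
By induction, the image of $z$ in $\bR^s/U_j$ then lies on one of $O(n)$ lines that are determined by $q_{j+1}$ and are parallel to $q_{j+1}-q_0$.
At most $M$ of these choices give the same direction.
So the image of $z$ is on $\Omega(n)$ members of a family of $O(n^2)$ lines, and Lemma~\ref{ST}$(ii)$ applies.
\end{proof}

The next result replaces Proposition~\ref{dichotomy} when $s\ge3$.

\begin{proposition}\label{energy}
Let $s\ge3$, and let $\eps>0$ be a constant.
If $|Q|=n-o(n)$ and $a(Q)\le(1-\eps)n$, then $Q$ has a subset $Q'$ with $|Q'|=\Omega(n)$ and $|Q'-Q'|=O(n)$.
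\end{proposition}
\begin{proof}
A pair $(x,y)$ of distinct points of $Q$ is a \emph{tie} for an $M$-good tuple if $x-y$ is parallel to the hyperplane of the tuple.
No nonzero vector is parallel to every facet of a simplex, so we can reorder the tuple to get $x-y\notin U_{s-2}$.
Then $(q_0,\dots,q_{s-2},x,y)$ determines the hyperplane, and so determines $q_{s-1}$ up to $M$ choices.
In particular, the $M$-good tuples have $O(Mn^{s+1})$ ties in total.

\begin{claim}\label{few directions}
There are $\Omega(n^2)$ pairs of distinct points of $Q$ that together have $O(n)$ directions.
\end{claim}
\begin{proof}
By Lemmas~\ref{rotate} and~\ref{Beck}, for some constant $M$ there are $\Omega(n^s)$ $M$-good tuples whose hyperplane has at least $(1-\eps/2)n$ points strictly on one side.
Each of these tuples has at least $\eps n/2$ ties.
Let $\cT$ be the set of tuples $(q_0,\dots,q_{s-2},x,y)$ that arise from these ties as above.
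Then $|\cT|=\Omega(n^{s+1})$.

We prove the following by downward induction on $j\le s-2$, for every constant $\gamma>0$ and uniformly in $(q_0,\dots,q_j)$.
The pairs $(x,y)$ that can be completed to a member of $\cT$ in at least $\gamma n^{s-2-j}$ ways give $O(n)$ points $\langle x-y\rangle$ of the projective space of $\bR^s/U_j$.
For $j=s-2$, each such point equals $\langle q-q_0\rangle$ for some $q\in Q$.
Let $j<s-2$.
For at least $\gamma n/2$ choices of $q_{j+1}$, induction puts $\langle x-y\rangle$ on one of $O(n)$ lines through $\langle q_{j+1}-q_0\rangle$ that are determined by $q_{j+1}$.
At most $M$ choices give the same line, because the flat $q_0+U_{j+1}+\bR(x-y)$ contains at most $M$ points of $Q$.
So Lemma~\ref{ST}$(ii)$ completes the induction.
The claim follows from the case $j=0$, by averaging over $q_0$.
\end{proof}

By Lemma~\ref{ST}$(iii)$, we may assume that each pair in \ref{few directions} spans a line with $O(1)$ points of $Q$.
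By the Cauchy--Schwarz inequality, there are $\Omega(n^3)$ ways to choose two of these pairs with the same direction.
Three of the four points determine the fourth up to $O(1)$ choices.
So we can label $\Omega(n^3)$ triples $(q_0,q_1,q_2)\in Q^3$, each with a number $\lambda\ne0$ for which $q_2+\lambda(q_1-q_0)\in Q$.
Replacing $q_1$ by this point shows that
\begin{equation}\label{label}
\lambda\,[q_0,\dots,q_s]\in V(Q)\qquad\text{for all }q_3,\dots,q_s\in Q.
\end{equation}

\begin{claim}\label{one label}
There are $\Omega(n^3)$ triples with the same label.
\end{claim}
\begin{proof}
Call $(q_0,\dots,q_s)\in Q^{s+1}$ \emph{typical} if $(q_0,\dots,q_{s-1})$ is $M$-good and has at most $M'n$ ties, and $q_0$ and $q_s$ span a line with at most $M$ points of $Q$.
By taking $M$ large, and then $M'$ large, we can make the proportion of atypical tuples arbitrarily small.
Let $V^*$ be the set of determinants attained by at least $\gamma n^s$ typical tuples.
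At most $2\gamma n^{s+1}$ typical tuples have their determinant outside $V^*$.
So, for suitable constants, $\Omega(n^{s+1})$ typical tuples begin with a labeled triple and have their determinant in $V^*$.

Hence $\Omega(n^3)$ labeled triples extend to a tuple $(q_0,\dots,q_{s-1})$ with $\Omega(n)$ such choices of $q_s$.
As this tuple has at most $M'n$ ties, these choices give $\Omega(n)$ distinct determinants.
Let $L$ be the set of labels of these triples.
By \eqref{label}, each $\lambda\in L$ maps $\Omega(n)$ elements of $V^*$ into $V(Q)$.
By the definition of $V^*$, we then have $\lambda[q_0,\dots,q_s]\in V(Q)$ for $\Omega(n^{s+1})$ typical tuples.

By averaging, there is a point $q_0$ for which $\Omega(|L|n)$ pairs $(\lambda,q_s)$ each occur in this way with $\Omega(n^{s-1})$ choices of $(q_1,\dots,q_{s-1})$.
Each resulting vector $\lambda(q_s-q_0)$ is counted by Lemma~\ref{rich} with $V'=V(Q)$, and comes from at most $M$ pairs.
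Therefore $|L|=O(1)$.
\end{proof}

By \ref{one label}, for some $\lambda\ne0$ the equation $y'-x'=\lambda(y-x)$ has $\Omega(n^3)$ solutions in $Q$.
By the Cauchy--Schwarz inequality, so does the equation $y'-x'=y-x$.
The Balog--Szemer\'edi--Gowers theorem now gives $Q'$.
\end{proof}

\section{The Proofs of the Main Results}\label{proofs}

We now deduce the four theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{structure}]
If the theorem fails for some $\eps$, then there is a counterexample with $C=i$ for each positive integer $i$.
The sizes of these sets tend to infinity, and the sequence contradicts Proposition~\ref{dichotomy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
If the theorem fails, then for each $i$ there is a set $P$ of $n\ge i$ points that does not lie on two parallel lines and satisfies $a(P)\le(1/2+1/i)n$.
By Proposition~\ref{no doubling}, these sets lie on $O(1)$ parallel lines.
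By Proposition~\ref{few lines}, they lie on two parallel lines, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Theorem~\ref{gap} with Lemma~\ref{two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
If the theorem fails, then there is a sequence of spanning sets $P$ with $a(P)\le(1-\eps)n$ and with $n^{o(1)}$ points on each line.
It suffices to find $Q'\subseteq P$ with $|Q'|=\Omega(n)$ and $|Q'-Q'|=O(n)$.
Indeed, by Freiman's theorem, $Q'$ then lies in a generalized arithmetic progression of rank $O(1)$ and volume $O(n)$.
This progression is covered by $O(n^{1-c})$ lines parallel to its longest side, for a constant $c>0$, and one of these lines contains $\Omega(n^c)$ points of $P$.

Let $F$ be a flat of least dimension $s$ that contains $\Omega(n)$ points of $P$, and let $Q=P\cap F$.
Then $s\ge2$, and the results of Section~\ref{dimensions} apply to $Q$ inside $F$.
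We may assume that $F=\bR^s\times\{0\}$.
Let $\bar x$ denote the projection of $x$ onto the last $d-s$ coordinates, and let $W$ be the set of determinants of $(d-s)$-tuples from $\bar P$, with $W=\{1\}$ if $s=d$.
Then $W$ has a nonzero element, and $wV(Q)\subseteq V(P)$ for each $w\in W$.
In particular, $a(Q)\le a(P)$.
If $|Q|=n-o(n)$, then we obtain $Q'$ from Proposition~\ref{dichotomy} when $s=2$, and from Proposition~\ref{energy} when $s\ge3$.

We may therefore assume that $|P\setminus F|=\Omega(n)$.
By Lemma~\ref{Beck}, there are a constant $M$ and a point $q_0$ that begins $\Omega(n^{s-1})$ of the $M$-good tuples.
Then $Q-q_0$ contains $\Omega(n)$ pairwise non-parallel vectors.
Every vector $w(q-q_0)$ with $w\in W$ and $q\in Q$ is counted by Lemma~\ref{rich} with $V'=V(P)$, so $|W|=O(1)$.
By Cramer's rule, $|\bar P|\le|W|^{d-s}=O(1)$.
Hence some translate of $F$ other than $F$ meets $P$ in a set $Q'$ of size $\Omega(n)$.

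Choose $d-s-1$ points of $P$ whose projections, together with the projection of $Q'$, form a basis of $\bR^{d-s}$, and let $w$ be the determinant of this basis.
For all $x,y\in Q'$ and $q_1,\dots,q_{s-1}\in Q$, the chosen points together with $q_0,\dots,q_{s-1},x,y$ have determinant
$$\pm w\det(q_1-q_0,\dots,q_{s-1}-q_0,y-x).$$
So every vector in $Q'-Q'$ is counted by Lemma~\ref{rich} with $V'=w^{-1}V(P)$, and $|Q'-Q'|=O(n)$.
\end{proof}

\end{document}
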